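\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Trihamiltonian extensions of separable systems\\ in any dimension and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Op}{\mathcal{D}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Kt}{\widetilde{K}}

\newtheorem{Prop}{Proposition}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}

\begin{document}
\maketitle

\section*{Abstract}
Every St\"ackel system, with any number of degrees of freedom and any St\"ackel matrix, is shown to have a trihamiltonian extension with a common Casimir function. This proves a conjecture of Degiovanni. All trihamiltonian structures that realize a given recursion scheme are then classified locally, in terms of one potential subject to linear equations of third order. For St\"ackel systems two explicit tensors form a complete set of invariants. With two or more degrees of freedom the extensions depend on arbitrary functions, and exactly one of them, up to equivalence, has Darboux--Nijenhuis coordinates. For triangular schemes a Darboux theorem is proved: the pointwise algebraic type of the three tensors already forces the existence of the common Casimir function and of the separation coordinates.

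\section{Introduction}
Many integrable systems are solved by finding canonical coordinates $z_i=(\lambda_i,\mu_i)$ in which their Hamiltonians $H_1,\dots,H_n$ obey relations
\begin{equation}\label{stackel}
\sum_{j=1}^n S_{ij}(z_i)\,H_j=r_i(z_i),\qquad i=1,\dots,n,
\end{equation}
with an invertible matrix $S$. When $S_{ij}$ depends on $\lambda_i$ only, $S$ is a \emph{St\"ackel matrix}. This case includes all orthogonally separable natural Hamiltonians.

Such systems acquire further Poisson structures when the phase space is enlarged by Casimir coordinates. Ibort, Magri and Marmo \cite{IMM} constructed a bihamiltonian extension of the Benenti systems, and B\l aszak \cite{Bla} did so for general relations of the form (\ref{stackel}). Multihamiltonian extensions were later obtained from Miura maps between separation curves \cite{MB,BM}. Related families of compatible brackets, on symmetric products of a surface, appear in \cite{Van,HH}. The local geometry of the bihamiltonian extensions is well understood. By the work of Gelfand and Zakharevich \cite{GZ} and of Turiel \cite{Tur}, a Kronecker pencil with a complete set of polynomial Casimir functions is determined locally by the lengths of its Lenard chains.

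Degiovanni and Magnano \cite{DM} introduced a two-dimensional recursion. It is generated by three compatible Poisson tensors $P,Q,R$ and a function $f(\lambda,\mu)$ that is a Casimir function of both $Q-\lambda P$ and $R-\mu P$. Under additional hypotheses on a set of transversal vector fields, they derived separation coordinates from $f$. In the opposite direction, Degiovanni \cite{Deg} built such a structure for the systems separable in the four orthogonal webs of the Euclidean plane. He conjectured that his procedure works in any dimension, provided that each row of the St\"ackel matrix can be reduced to a sequence of powers. The classification of trihamiltonian structures with a common Casimir function was stated as an open problem in \cite{ADM}.

The purpose of this paper is to find \emph{all} trihamiltonian extensions of a separable system with a given recursion scheme, and so to solve that problem locally for complete recursion schemes. The first step, Theorem \ref{exist}, proves the conjecture with no condition on $S$. The main results are Theorems \ref{normal}, \ref{inv} and \ref{darboux}, which show that three brackets behave differently from two in two ways. First, the recursion scheme no longer determines the structure. For every St\"ackel system with $n\ge2$ there are functional moduli, and they are measured exactly by two explicit tensors. Second, for the triangular schemes the linear algebra of $(P,Q,R)$ at each point can determine the structure completely, whereas pairs of a fixed Kronecker type have in general the functional moduli of Veronese webs \cite{GZ,Tur}.

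Section 2 defines recursion schemes and introduces coordinates in which the Jacobi identity is linear. Section 3 constructs the extension and characterizes it by the existence of Darboux--Nijenhuis coordinates. Section 4 gives the classification, first for arbitrary schemes and then for St\"ackel and triangular ones. Section 5 contains examples, among them all the extensions of the planar systems.

\section{Structures related to a recursion scheme}
All objects are real and smooth unless otherwise stated. Let $\Sigma$ be a disjoint union of finitely many open subsets of the $(\lambda,\mu)$-plane, called sheets, and let $A$ be the space spanned by $1,\lambda,\mu$. A \emph{recursion scheme} is an $n$-dimensional space $V$ of functions on $\Sigma$. Put
\[
W=V+\lambda V+\mu V,\qquad \dim W=n+k .
\]
For $\xi\in W^*$ and $a\in A$, let $\xi a\in V^*$ be the functional $v\mapsto\xi(av)$.

The zero set of a nonzero $a$ is nowhere dense. Hence multiplication by $a$ is injective on $V$, even with complex coefficients. By Kronecker's normal form for pencils of matrices there are $\varepsilon_1,\dots,\varepsilon_s\in V$ and positive integers $n_l$ with sum $n$ such that
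\begin{equation}\label{chains}
\begin{aligned}
&\{\lambda^j\varepsilon_l:\ 0\le j<n_l\}\ \text{ is a basis of } V,\\
&\{\lambda^j\varepsilon_l:\ 0\le j\le n_l\}\ \text{ is a basis of } W_0=V+\lambda V .
\end{aligned}
\end{equation}

Given three bivectors and $a=a_0+a_1\lambda+a_2\mu$, write
\[
P_a=a_0P+a_1Q+a_2R,\qquad \{g,h\}_a=P_a(\D g,\D h)=\langle \D g,P_a\D h\rangle .
\]
A \emph{structure with scheme $V$} consists of a manifold $M$ of dimension $2n+k$, three compatible Poisson tensors $P,Q,R$, and a submersion $f:M\to W$ such that
\begin{equation}\label{rec}
P_a\,\D\langle\xi,f\rangle=X_{\xi a}\qquad(a\in A,\ \xi\in W^*).
\end{equation}
Here the vector fields $X_\eta$ depend linearly on $\eta\in V^*$ and have no zeros for $\eta\ne0$. These conditions on dimension and independence are what is meant by completeness of the scheme.

If $\xi$ is the evaluation at a point $(\lambda,\mu)$ of $\Sigma$, then (\ref{rec}) gives
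\begin{equation}\label{cas}
(Q-\lambda P)\,\D f(\lambda,\mu)=0,\qquad (R-\mu P)\,\D f(\lambda,\mu)=0 .
\end{equation}
So each sheet carries a common Casimir function. If $V$ is spanned by monomials and $f=\sum f_{ij}\lambda^i\mu^j$, then (\ref{rec}) is the recursion $P\D f_{ij}=Q\D f_{i+1,j}=R\D f_{i,j+1}$ of \cite{DM}, with one vector field for each $\lambda^i\mu^j\in V$.

Let $O\subset W$ be open and convex, and let $\partial_w$ be the derivative along $w\in W$. A \emph{$p$-form} on $O$ will mean a smooth map $O\to\Lambda^pV^*$. For dual bases $v_j$ and $v^j$ of $V$ and $V^*$ put
\[
d_a=\sum_j v^j\wedge\partial_{av_j}.
\]
These operators anticommute, and $d_a\phi(v,w)=\partial_{av}\phi(w)-\partial_{aw}\phi(v)$ for a 1-form $\phi$. Given 2-forms $B_a$ depending linearly on $a$, consider on $V^*\times O$, with coordinates $(t,f)$ and $t_v=\langle t,v\rangle$, the brackets
\begin{equation}\label{adapted}
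\{f,f\}_a=0,\qquad \{t_v,f\}_a=av,\qquad \{t_v,t_w\}_a=B_a(v,w).
\end{equation}
The first equation means that all components of $f$ commute.

\begin{Prop}\label{coords}
Every structure with scheme $V$ has locally the form (\ref{adapted}), and $t$ can be chosen to vanish on any given local section of $f$. The brackets (\ref{adapted}) define a structure with scheme $V$ if and only if
\begin{equation}\label{jacobi}
d_aB_a=0\quad\text{for all }a\in A .
\end{equation}
The local isomorphisms that preserve $f$ are the maps $t\mapsto t+\phi(f)$, and they replace $B_a$ by $B_a+d_a\phi$.
\end{Prop}

\begin{proof}
For $a\neq0$ the map $\xi\mapsto\xi a$ is onto $V^*$, so every $X_\eta$ is Hamiltonian for $P_a$. By (\ref{rec}), the components of $f$ modulo $aV$ are Casimir functions of $P_a$. Hence $X_\eta f\in aV$. The spaces $(\lambda-x)V$, $x\in\RR$, have zero intersection by (\ref{chains}), so $X_\eta f=0$. It follows that the components of $f$ are in involution, and that the $X_\eta$ commute and span the tangent spaces of the fibres of $f$.

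Their flows, started on a section, give coordinates $(t,f)$ with $X_\eta t_v=\eta(v)$. Now (\ref{rec}) is equivalent to the first two equations in (\ref{adapted}). The function $\{t_v,t_w\}_a$ does not depend on $t$, because $X_\eta$ preserves $P_a$.

Since $\{t_v,g(f)\}_a=\partial_{av}g$, the Jacobi identity for three functions $t_v$ is (\ref{jacobi}). For the other triples of coordinates it is trivial. Finally, an isomorphism preserving $f$ preserves the $X_\eta$, so it has the stated form, and its effect on $B$ follows from (\ref{adapted}).
\end{proof}

Structures related in this way are called \emph{equivalent}. A structure is \emph{standard} if it is equivalent to the one with $B=0$.

\section{Trihamiltonian extension of separable systems}
Let $v_1,\dots,v_n$ be a basis of a scheme $V$, and let $r_i$ be functions on open sets $\Sigma_i\subset\Sigma$. Let $M_0\subset\Sigma_1\times\dots\times\Sigma_n$ be the open set where $S_{ij}=v_j(z_i)$ is invertible. Every system (\ref{stackel}) arises in this way: take $n$ sheets, and let $v_j$ be equal to $S_{ij}$ on the $i$-th one.

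Complete the $v_j$ to a basis of $W$ by $w_1,\dots,w_k$, and let $\gamma_\alpha\in W^*$ give the coefficient of $w_\alpha$. On $M=M_0\times\RR^k$, with coordinates $(z,c)$, define deformed Hamiltonians $\Ht_j$ by the linear equations
\begin{equation}\label{sep}
f=\sum_j\Ht_jv_j+\sum_\alpha c_\alpha w_\alpha,\qquad f(z_i)=r_i(z_i).
\end{equation}
For $c=0$ they are the original Hamiltonians. Let $P=\sum_i\partial/\partial\lambda_i\wedge\partial/\partial\mu_i$ and $X_j=P\D\Ht_j$, and set
\begin{equation}\label{ext}
P_a=\sum_i a(z_i)\,\frac{\partial}{\partial\lambda_i}\wedge\frac{\partial}{\partial\mu_i}
+\sum_{j,\alpha}\gamma_\alpha(av_j)\,X_j\wedge\frac{\partial}{\partial c_\alpha}.
\end{equation}
The second sum vanishes for $a=1$. In general it is minus the Lie derivative of $P$ along $\sum\gamma_\alpha(av_j)\Ht_j\,\partial/\partial c_\alpha$. Thus $a=\lambda$ and $a=\mu$ give the tensors $Q_d-\mathrm{L}_{X_Q}P$ and $R_d-\mathrm{L}_{X_R}P$ of \cite{Deg}.

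When the rows of $S$ consist of powers, the restrictions of $f$ to the sheets are the polynomials $f_l$ of the conjecture in \cite[Section 5]{Deg}. The Casimir terms, which the conjecture leaves unspecified, are fixed here by the choice of $W$. This choice reproduces all four planar cases of \cite{Deg}. The part of the next statement that concerns only $P$ and $Q$ is due to B\l aszak \cite{Bla}.

\begin{Thm}\label{exist}
For every $V$ and all $r_i$, the tensors (\ref{ext}) are compatible Poisson tensors on $M$, and (\ref{rec}) and (\ref{cas}) hold with $X_\eta=\sum\eta(v_j)X_j$. Near each point of an open dense subset they form a standard structure with scheme $V$.
\end{Thm}

\begin{proof}
Let $\ell_i\in V$, depending on $z$, be defined by $\ell_i(z_j)=\delta_{ij}$. Let $\rho_i$ be the derivative of $r_i-f$ with respect to $\mu$, taken at $z_i$. Adding a multiple of $(\mu-\mu_i)\ell_i$ to $f$ preserves the equations $f(z_j)=r_j(z_j)$ and changes $\rho_i$. Hence, for fixed $z$, $\rho_i$ is a nonconstant affine function of $c$. The set where all $\rho_i\ne0$ is therefore dense, and by continuity it suffices to work there.

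On this set $(\lambda_1,\dots,\lambda_n,f)$ are local coordinates, and $\mu_i=p_i(\lambda_i,f)$. Implicit differentiation gives, for $w,w'\in W$,
\begin{equation}\label{second}
\partial_wp_i=\frac{w(z_i)}{\rho_i},\qquad
\partial_w\partial_{w'}p_i=\frac1{\rho_i}\,\frac{\partial}{\partial\mu}\left(\frac{ww'}{\partial(r_i-f)/\partial\mu}\right)\bigg|_{z_i}.
\end{equation}
The second expression depends only on the product $ww'$.

Define skew brackets in these coordinates by
\[
\{\lambda_i,\lambda_j\}_a=0,\qquad\{f,f\}_a=0,\qquad\{\lambda_i,f\}_a=\rho_i\,a\ell_i .
\]
They satisfy (\ref{rec}) with $X_\eta=\sum_i\rho_i\,\eta(\ell_i)\,\partial/\partial\lambda_i$. By (\ref{second}) we have $\rho_i\partial_{a\ell_i}p_j=\delta_{ij}a(z_i)$, and so
\begin{equation}\label{DN}
\{\lambda_i,\lambda_j\}_a=\{\mu_i,\mu_j\}_a=0,\qquad\{\lambda_i,\mu_j\}_a=\delta_{ij}\,a(\lambda_i,\mu_i).
\end{equation}
The Hamiltonian field of $c_\alpha$ is $X_{\gamma_\alpha a}$. It vanishes for $a=1$, so the first bracket is that of $P$. Then (\ref{rec}) gives $X_\eta=\sum\eta(v_j)X_j$, and the brackets coincide with (\ref{ext}) for every $a$.

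Now introduce Jacobi's variables
\[
t_v=\sum_i\int_{\lambda_i^0}^{\lambda_i}\partial_vp_i(x,f)\,\D x .
\]
Since $\partial t_v/\partial\lambda_i=v(z_i)/\rho_i$, the pair $(t,f)$ is a coordinate system, and
\[
\{t_v,f\}_a=\sum_iv(z_i)\,a\ell_i=av,\qquad
\{t_v,t_w\}_a=\partial_{av}t_w-\partial_{aw}t_v ,
\]
where the derivatives are taken at fixed $\lambda_i$. The last expression vanishes by (\ref{second}), because $(av)w=(aw)v$. This is (\ref{adapted}) with $B=0$.
\end{proof}

For any structure with scheme $V$, let $c_\alpha=\gamma_\alpha(f)$. Coordinates $(\lambda_i,\mu_i,c_\alpha)$ satisfying (\ref{DN}) are called \emph{Darboux--Nijenhuis coordinates}. They characterize the construction above.

\begin{Prop}\label{separable}
For a structure with scheme $V$ the following conditions are equivalent near any point:
\begin{enumerate}
\item it has Darboux--Nijenhuis coordinates;
\item it is standard;
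\item it is equivalent to an extension (\ref{sep}), (\ref{ext}) of a separable system.
\end{enumerate}
\end{Prop}

\begin{proof}
Assume 1. The fibre of $f$ is Lagrangian in a symplectic leaf of $P$. At the given point it is therefore transversal to one of the $2^n$ coordinate Lagrangian subspaces \cite[\S41]{Arn}. So there are $x_i\in\{\lambda_i,\mu_i\}$ whose common level set through the point is a section of $f$. Choose $t$ vanishing on this section. There the $\D t_v$ are combinations of the $\D x_i$, and the $x_i$ commute for all three brackets. Hence $B=0$.

Assume 2, and let $f_0$ be the value of $f$ at the point. Since the $v_j$ are linearly independent, there are points $z_i^0$ with $\det v_j(z_i^0)\neq0$. Take $r_i=f_0+\mu-\mu_i^0$. At $z=z^0$, $c_\alpha=\gamma_\alpha(f_0)$ the extension has $f=f_0$ and $\rho_i=1$. It is standard there, which gives 3. Finally, 3 implies 1 by (\ref{ext}).
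\end{proof}

\section{Classification of the extensions}
\subsection{Arbitrary schemes}
For $n=1$ there are no nonzero 2-forms, so let $n\ge2$. Let $\Op=\Sym\,W$ be the ring of differential operators with constant coefficients on $W$. A $p$-form is the same as a $\Op$-linear map $\Lambda^pV\otimes\Op\to C^\infty(O)$, and $d_a$ is composition with the Koszul differential
\[
\iota_a(v_1\wedge\dots\wedge v_p)=\sum_i(-1)^{i-1}\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p\otimes\partial_{av_i}.
\]
Two classical results will be used.

\begin{description}
\item[(A)] \emph{Ehrenpreis--Malgrange--Palamodov theorem} \cite{Mal}, \cite[\S7.6]{Hor}. For $O$ open and convex, $C^\infty(O)$ is an injective $\Op$-module. Thus a $\Op$-linear map $L\to C^\infty(O)$ factors through a $\Op$-linear map $L\to L'$ if and only if it vanishes on the kernel of the latter.
\item[(B)] \emph{The Eagon--Northcott family} \cite[Theorem A2.10]{Eis}. Let $\psi:L\to N$ be a map of free modules of ranks $r\geq2$ and $2$ over a polynomial ring. Suppose that its $2\times2$ minors generate an ideal of codimension $r-1$. Then the following sequences are exact in the middle:
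\[
\begin{array}{ll}
\mathcal C^{-1}:& (\Sym^2N)^*\otimes\Lambda^3L\to N^*\otimes\Lambda^2L\to L,\\[2pt]
\mathcal C^{0}:& N^*\otimes\Lambda^3L\to\Lambda^2L\to\Lambda^2N,\\[2pt]
\mathcal C^{1}:& \Lambda^3L\to L\to N,\\[2pt]
\mathcal C^{m}:& \Sym^{m-2}N\otimes\Lambda^2L\to\Sym^{m-1}N\otimes L\to\Sym^mN\quad(m\ge2).
\end{array}
\]
The second map of $\mathcal C^0$ and the first map of $\mathcal C^1$ are given by the minors. The other maps are contractions with $\psi$.
\end{description}

Apply (B) to the matrix with columns $(\partial_{v_j},\partial_{\lambda v_j})$. Its minors are the operators
\[
\Delta(v,w)=\iota_\lambda\iota_1(v\wedge w)=\partial_v\partial_{\lambda w}-\partial_w\partial_{\lambda v},
\]
and they generate an ideal $I$. The complex zero set of $I$ is the union of the annihilators of the spaces $(a_0+a_1\lambda)V$. This is a one-parameter family of subspaces of codimension $n$. So $I$ has codimension at least $n-1$, which is the largest possible value.

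By $\mathcal C^0$, the map $\Delta$ identifies $I$ with $(\Lambda^2V\otimes\Op)/(\im\iota_1+\im\iota_\lambda)$. Since the $\iota_a$ anticommute, $\iota_\mu$ induces a map
\begin{gather*}
\delta:I\longrightarrow T=(V\otimes\Op)/(\im\iota_1+\im\iota_\lambda),\\
\delta\Delta(v,w)=w\otimes\partial_{\mu v}-v\otimes\partial_{\mu w}.
\end{gather*}
Its kernel $\mathfrak q$ is an ideal of $\Op$ that depends only on the scheme.

\begin{Thm}\label{normal}
Every structure with scheme $V$ is locally equivalent to one with
\begin{equation}\label{potential}
B_1=B_\lambda=0,\qquad B_\mu=d_1d_\lambda F,\qquad\text{where}\quad d_1d_\lambda d_\mu F=0 .
\end{equation}
Every solution $F\in C^\infty(O)$ of the last equation defines a structure with scheme $V$. Two potentials $F$ and $F'$ define equivalent structures if and only if $\mathfrak q(F-F')=0$. In particular, Darboux--Nijenhuis coordinates exist near a point if and only if $\mathfrak qF=0$ near its image in $O$.
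\end{Thm}

\begin{proof}
The pair $(B_1,B_\lambda)$ is a map from the middle term of $\mathcal C^{-1}$ to $C^\infty(O)$. Equation (\ref{jacobi}) for $a=a_0+a_1\lambda$ says that it vanishes on the image of the first arrow. By (A) and (B), $B_1=d_1\phi$ and $B_\lambda=d_\lambda\phi$ for some $\phi$. So we may assume $B_1=B_\lambda=0$. (This step is the known flatness of the pencil \cite{GZ,Tur}.)

Now (\ref{jacobi}) reads $d_1B_\mu=d_\lambda B_\mu=d_\mu B_\mu=0$. By $\mathcal C^0$ and (A), the first two equations are equivalent to $B_\mu(v,w)=\Delta(v,w)F$ for some $F$, that is, to $B_\mu=d_1d_\lambda F$. The third is the equation for $F$.

The changes of $t$ that preserve $B_1=B_\lambda=0$ are given by the $\Op$-linear maps $\phi:T\to C^\infty(O)$. As a map on $I$, the form $B_\mu$ is $g\mapsto gF$, and such a change adds $\phi\circ\delta$ to it. By (A), the map $g\mapsto g(F-F')$ is of the form $\phi\circ\delta$ exactly when it vanishes on $\mathfrak q$. The last assertion follows from Proposition \ref{separable}.
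\end{proof}

In terms of the extension (\ref{ext}), one keeps $P$, $Q$ and the Hamiltonians, and replaces $R$ by
\begin{equation}\label{RF}
R+\sum_{i<j}\bigl(\Delta(v_i,v_j)F\bigr)(f)\;X_i\wedge X_j .
\end{equation}
Locally, and up to a constant added to $f$, this gives every structure with scheme $V$.

\subsection{St\"ackel schemes}
A scheme is of \emph{St\"ackel type} if its functions do not depend on $\mu$, as happens for any St\"ackel matrix. Then $W=W_0\oplus\mu V$ and $k=n+s$. The space
\[
U=\{u\in V:\ \lambda u\in V\}
\]
has dimension $n-s$ by (\ref{chains}). In any coordinates (\ref{adapted}) define, for $v,w\in V$ and $u_1,u_2,u_3\in U$,
\begin{align}
\kappa(v,w)&=\det\begin{pmatrix}\partial_v&\partial_w&B_1(v,w)\\ \partial_{\lambda v}&\partial_{\lambda w}&B_\lambda(v,w)\\ \partial_{\mu v}&\partial_{\mu w}&B_\mu(v,w)\end{pmatrix},\label{kappa}\\
\sigma(u_1,u_2,u_3)&=\sum_{\rm cyclic}\bigl(\partial_{\lambda^2u_1}B_\mu(u_2,u_3)+\partial_{\mu u_1}C(u_2,u_3)\bigr).\label{sigma}
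\end{align}
In (\ref{kappa}) the derivatives act on the last column, and in (\ref{sigma})
\[
C(u,u')=B_\lambda(\lambda u,u')+B_\lambda(u,\lambda u')-B_1(\lambda u,\lambda u').
\]

Neither expression depends on the choice of $t$. Indeed, let $B_a=d_a\phi$. Then $\kappa$ is a difference of two determinants with a repeated column. Moreover $C(u,u')=\partial_{\lambda^2u}\phi(u')-\partial_{\lambda^2u'}\phi(u)$, so the two parts of $\sigma$ cancel.

In the normal form (\ref{potential}) the invariants are
\begin{equation}\label{invF}
\kappa(v,w)=\Delta(v,w)^2F,\qquad \sigma(u_1,u_2,u_3)=\det\bigl(\partial_{\lambda^{i-1}u_j}\bigr)_{i,j=1}^3\,F .
\end{equation}
Let $J$ be the ideal generated by the determinants in (\ref{invF}). Let $I_3$ be the ideal generated by $\Delta\iota_\mu(\Lambda^3V)$, so that the equation for the potential is $I_3F=0$. The completeness of the invariants rests on the following lemma. (For $s=1$ the ideal $I^2+J$ is known as the symbolic square of $I$ \cite{Con}.)

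\begin{Lem}\label{ideal}
For a St\"ackel scheme, $\mathfrak q\subset I_3+I^2+J$.
\end{Lem}

\begin{proof}
\emph{Step 1: a parametrization.} Define a linear map $w\mapsto\bar w$ from $W_0$ to $\RR[x,y_1,\dots,y_s]$ by $\lambda^j\varepsilon_l\mapsto x^jy_l$. Let $E=\bigoplus E_p=\Sym(\mu V)$, so that $\Op=\Sym\,W_0\otimes E$. We obtain a ring map $\pi:\Op\to\RR[x,y]\otimes E$. Its kernel is $I$. Indeed, the relations $\Delta=0$ move a power of $\lambda$ from one factor of a monomial to another, and so identify any two monomials with the same image.

Let $G^m_q$ be the span of the products $x^i\bar v_1\cdots\bar v_q$, with $0\le i\le m$ and arbitrary $v_1,\dots,v_q\in V$. Then $G^m=\bigoplus_qG^m_q$ is a module over $\Sym\,V$, and $\pi(\Sym^mW_0)=G^m_m$. The space $\Lambda V\otimes G^m\otimes E$ carries two anticommuting Koszul differentials. One is $\iota$, which multiplies into $G^m$. The other is $\iota_\mu$, which multiplies into $E$ and is exact in positive exterior degree.

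\emph{Step 2: the homology of $\iota$.} Let $m\ge1$. The module $G^m$ has generators $1,x,\dots,x^m$ and relations $u\cdot x^{i+1}=(\lambda u)\cdot x^i$, for $u\in U$ and $0\le i<m$. These relations suffice: they move a power between $x$ and any factor and therefore, since $m\geq1$, between any two factors.

This presentation is the second arrow of $\mathcal C^m$ for the matrix with columns $(-\lambda u,u)$, where $u$ runs through a basis of $U$. The hypothesis of (B) holds for the same reason as before. If $\dim U\le1$, the arrow is simply injective. Now the homology of $\iota$ at $\Lambda^2V\otimes G^m_q$ is the part of degree $q+2$ of $\mathrm{Tor}_2^{\Sym V}(G^m,\RR)$. By (B), this Tor lies in degree 2 if $m\ge2$, and in degree 3 if $m=1$. Consequently:
\begin{itemize}
\item[($*$)] For $m,q\ge1$ the homology of $\iota$ at $\Lambda^2V\otimes G^m_q$ is zero, unless $m=q=1$. In that case its dimension is at most $\binom{n-s}{3}$.
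\end{itemize}

\emph{Step 3: if $m,q\ge1$ and $\omega\in\Lambda^2V\otimes G^m_q\otimes E_p$ satisfies $\iota\iota_\mu\omega=0$, then $\omega\in\ker\iota+\im\iota_\mu$.} We use induction on $p$. By exactness of $\iota_\mu$, we have $\iota\omega=\iota_\mu\omega'$ with $\omega'\in\Lambda^2V\otimes G^m_{q+1}\otimes E_{p-1}$. For $p=0$ this says $\iota\omega=0$. For $p>0$ we have $\iota\iota_\mu\omega'=\iota^2\omega=0$. By induction and ($*$), $\omega'=\iota\beta+\iota_\mu\beta'$ for some $\beta,\beta'$. Hence $\iota(\omega+\iota_\mu\beta)=0$.

\emph{Step 4: conclusion.} The ideal $\mathfrak q$ is bigraded. Let $g\in\mathfrak q$ have degree $m+2$ in $W_0$ and degree $p$ in $\mu V$. Since $\ker\pi=I$, the map $\Delta$ induces a map
\[
\Lambda^2V\otimes G^m_m\otimes E_p\to I/I^2,\qquad\omega\mapsto[\omega],
\]
and the class of $g$ is $[\omega]$ for some $\omega$. The rule $v\otimes h\mapsto\bar v\,\pi(h)$ is well defined on $T$, and it turns $\delta g=0$ into $\iota\iota_\mu\omega=0$.

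If $m=0$, then $\iota$ is injective on $V\otimes G^0_0\otimes E$. Hence $\iota_\mu\omega=0$, so $\omega\in\im\iota_\mu$ and $g\in I_3+I^2$.

Let $m\ge1$. By Step 3 we may assume, modulo $I_3$, that $\iota\omega=0$. Boundaries of $\iota$ have zero class. To see this, note that $G^m_{m-1}=G^{m-1}_{m-1}+xG^{m-1}_{m-1}$. On the two summands $\iota$ is induced by $\iota_1$ and $\iota_\lambda$, and $\Delta\iota_1=\Delta\iota_\lambda=0$. For $m\geq2$, ($*$) now gives $[\omega]=0$.

For $m=1$ consider the cycles
\[
\sum_{\rm cyclic}u_2\wedge u_3\otimes x^2\bar u_1\in\Lambda^2V\otimes G^1_1,
\]
where $\{u_1,u_2,u_3\}$ runs through the triples of basis elements (\ref{chains}) that lie in $U$. Their classes are the cubic determinants that generate $J$. Order the basis of $W_0$ chain by chain. Then the lexicographic leading monomials of the determinants are their diagonal products, and these are distinct. So the $\binom{n-s}3$ cycles are independent in homology, and by ($*$) they span it. Hence $[\omega]$ is represented by an element of $J$.
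\end{proof}

\begin{Thm}\label{inv}
Two structures with the same St\"ackel scheme are locally equivalent if and only if they have the same $\kappa$ and $\sigma$, as functions of $f$. Darboux--Nijenhuis coordinates exist near a point if and only if $\kappa$ and $\sigma$ vanish near it. If $n-s\le2$, in particular if $n\le3$, then $\kappa$ alone is a complete invariant.

For every $n\ge2$ there are functional moduli: for fixed independent $v,w\in V$, any smooth function on a convex open subset of $W_0$ occurs as $\kappa(v,w)$.
\end{Thm}

\begin{proof}
Invariance was shown above. Conversely, let $F$ be the difference of the potentials of two structures with the same invariants. The expression $\Delta(v,w)\Delta(v',w')$ has the symmetries of a Riemann tensor, the Bianchi identity being the Pl\"ucker relation. Its values are therefore linear combinations of the squares $\Delta(v,w)^2$, so these squares generate $I^2$. By (\ref{potential}) and (\ref{invF}), $I_3+I^2+J$ annihilates $F$. Lemma \ref{ideal} and Theorem \ref{normal} give the equivalence, and Proposition \ref{separable} gives the second assertion. The 3-form $\sigma$ vanishes if $\dim U\le2$.

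Finally, any function $F$ of the $W_0$-component of $f$ has $d_\mu F=0$, so it is a potential. The operator $\Delta(v,w)$ is nonzero by unique factorization, since $v$ is proportional neither to $w$ nor to $\lambda v$. By (A), its square is surjective on smooth functions.
\end{proof}

\subsection{Triangular schemes}
The \emph{triangular scheme of degree $d$} is the space $V$ of all polynomials in $\lambda,\mu$ of degree less than $d$. Then $W$ consists of the polynomials of degree at most $d$, and $\dim M=(d+1)^2$. This is the shape of the nonconstant part of the characteristic polynomial of a Lax matrix linear in $\lambda$ on $\mathfrak{gl}(d+1)$, the basic example of \cite{DM}. After homogenization $V=\Sym^{d-1}A$ and $W=\Sym^dA$, so the group $SL(A)$ acts on the scheme.

The differential invariants of $B$ come from the kernel of the map
\[
\jmath:A\otimes\Lambda^2V\otimes\Op\to V\otimes\Op,\qquad a\otimes\omega\mapsto\iota_a\omega .
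\]
This kernel contains the elements $a\otimes\iota_a\beta$ with $\beta\in\Lambda^3V$, which express the Jacobi identity. We compute the rest by Kempf's geometric method \cite{Wey}, which is applied to the corresponding complexes of a generic matrix in \cite{Gud}.

\begin{Lem}\label{orderzero}
For a triangular scheme with $d\geq2$, the module $\ker\jmath$ is generated by the elements $a\otimes\iota_a\beta$ and by its elements of order zero.
\end{Lem}

\begin{proof}
We may complexify. On the projective plane of lines in $A$, let $\mathcal E=A/\mathcal O(-1)$. This bundle has rank two and determinant $\mathcal O(1)$. The exact sequence
\[
0\to V\otimes\mathcal O(-1)\to W\otimes\mathcal O\to\Sym^d\mathcal E\to0
\]
gives a Koszul resolution of $\Sym^j(\Sym^d\mathcal E)(-2)$ with terms
\[
\Lambda^qV\otimes\Sym^{j-q}W\otimes\mathcal O(-q-2).
\]
The only cohomology of $\mathcal O(-q-2)$ is $H^2\cong\Sym^{q-1}A$, which is zero for $q=0$. Up to nonzero factors, the induced differentials are $a^{q-1}\otimes\beta\mapsto a^{q-2}\otimes\iota_a\beta$. Hence the homology at $q=2$ is
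\[
N_j=H^0\bigl(\Sym^j(\Sym^d\mathcal E)(-2)\bigr),
\]
compatibly with the actions of $\Op$ and $SL(A)$. This homology is the part of order $j-2$ of $\ker\jmath$, modulo the submodule generated by the $a\otimes\iota_a\beta$. So we must show that $N_j=\Sym^{j-2}W\cdot N_2$.

The representation theory of $GL_2$ gives
\[
\Sym^j(\Sym^d\mathcal E)=\Sym^{jd}\mathcal E\oplus\mathcal I_j,\qquad
\mathcal I_j=\bigoplus_{i\ge2}L_i\otimes(\Sym^{jd-2i}\mathcal E)(i),
\]
with multiplicity spaces $L_i$. There is no term with $i=1$, because the two highest weights both have multiplicity one. In each fibre $\bigoplus_j\mathcal I_j$ is the ideal of a rational normal curve, which is generated by quadrics. So $\Sym^{j-2}W\otimes\mathcal I_2\to\mathcal I_j$ is onto.

By the Borel--Weil theorem, $(\Sym^p\mathcal E)(e)$ has no sections for $e<0$. For $e\ge0$ its sections generate it, and they form the irreducible module of highest weight $(p+e,e,0)$. Thus $N_j=H^0(\mathcal I_j(-2))=\bigoplus L_i\otimes\Gamma_i$, where the $\Gamma_i$ are pairwise non-isomorphic irreducible modules. The $SL(A)$-submodule $\Sym^{j-2}W\cdot N_2$ therefore has the form $\bigoplus L_i'\otimes\Gamma_i$ with $L_i'\subset L_i$. It generates the bundle $\mathcal I_j(-2)$, and this forces $L_i'=L_i$.
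\end{proof}

So for these schemes the obstruction to being standard is algebraic. In fact the Casimir function need not be assumed at all.

\begin{Thm}\label{darboux}
Let $d\ge2$, and let $P,Q,R$ be compatible Poisson tensors on a manifold $M$ of dimension $(d+1)^2$. Suppose that at each point some linear isomorphism from the tangent space onto $V^*\oplus W$ takes them to the three standard tensors of the triangular scheme of degree $d$. Then they are locally isomorphic to the standard tensors. In particular, near every point they have a common Casimir polynomial of degree $d$ and Darboux--Nijenhuis coordinates, and they are the extension of a separable system.

The statement fails for $d=1$.
\end{Thm}

\begin{proof}
\emph{Step 1: a coframe.} In a chart the triple is a smooth map into one orbit of the general linear group, so it lifts locally to the group. Hence there is a smooth coframe $(\psi,\theta)$, with values in $V^*\oplus W$, such that
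\begin{equation}\label{coframe}
P_a(\theta,\theta)=0,\qquad P_a(\psi_v,\theta)=av,\qquad P_a(\psi_v,\psi_w)=0 .
\end{equation}
Let $Y_w$ be the vector field with $\theta(Y_w)=w$ and $\psi(Y_w)=0$. Then $P_a(\psi_v,\cdot)=Y_{av}$. For $a\ne0$ the image of $P_a$ is $\mathcal L_a=\theta^{-1}(aV)$, and this distribution is integrable.

Fix a nonzero $z\in A^*$. Let $\theta_z$ be the scalar form obtained by evaluating $\theta$, whose values lie in $\Sym^dA$, at $z$. At a given point put $\omega(w,w')=\theta_z([Y_w,Y_{w'}])$. Since $P_a$ is Poisson and $P_a(\psi_v,\psi_w)=0$, Koszul's identity for the bracket of 1-forms gives
\[
[Y_{av},Y_{aw}]=P_a(\mathrm L_{Y_{av}}\psi_w-\mathrm L_{Y_{aw}}\psi_v,\ \cdot\ ).
\]
Apply $\theta_z$ and use (\ref{coframe}). The result is
\begin{equation}\label{koszul}
\omega(av,aw)=z(a)\,\Theta_a(v,w),\qquad \Theta_a(v,w)=\Gamma(av,w)-\Gamma(aw,v).
\end{equation}
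Here $\Gamma(w,v)$ is the value at $z$ of the element $v'\in V$ for which $\mathrm L_{Y_w}\psi_v\equiv\psi_{v'}$ modulo the components of $\theta$.

\emph{Step 2: $\theta_z\wedge\D\theta_z=0$.} Take a basis $a,b,e$ of $A$ with $z(a)=z(b)=0$ and $z(e)=1$. Then $\ker\theta_z=\mathcal L_a+\mathcal L_b$. The form $\D\theta_z$ vanishes on each of these two distributions, and both contain $\ker\theta$. So it suffices to show that $\beta(v,w)=\omega(av,bw)$ is zero.

Equation (\ref{koszul}) for $a$, $b$ and $a+b$ shows that $\beta$ is symmetric. It also shows that $\beta(v,w)=0$ when $b$ divides $v$ or $a$ divides $w$. The only value left is
\[
\chi=\beta(eu,eu)=\omega(aeu,beu),\qquad u=e^{d-2}.
\]
Put $\chi'=\omega(e^2u,abu)$. Polarizing (\ref{koszul}) in the pairs $(e,a)$ and $(e,b)$, and using it for $e$ itself, we get
\[
\chi+\chi'=\Theta_a(eu,bu),\qquad-\chi+\chi'=\Theta_b(eu,au),\qquad\chi=\Theta_e(au,bu).
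\]
By the definition of $\Theta$, the first right-hand side minus the second equals the third. Hence $2\chi=\chi$, and $\chi=0$.

\emph{Step 3: the Casimir function.} At each point $\theta_z$ and $\D\theta_z$ are homogeneous polynomials of degree $d$ in $z$. The coefficients of $\theta_z$ span all forms of degree $d$ in three variables, so they generate an ideal of depth three. The Koszul complex with differential $\theta_z\wedge$ is therefore exact in degrees less than three \cite[Theorem 17.4]{Eis}. Thus $\D\theta_z=\nu\wedge\theta_z$, where by homogeneity $\nu$ can be taken independent of $z$.

So $\D\theta=\nu\wedge\theta$. This equation determines $\nu$ uniquely, so $\nu$ is smooth. Differentiation gives $\D\nu\wedge\theta=0$, and then $\D\nu=0$ because $\dim W\geq3$. Write $\nu=\D g$ and replace $(\psi,\theta)$ by $(\exp(g)\psi,\exp(-g)\theta)$. This preserves (\ref{coframe}) and makes $\theta$ closed. Hence locally $\theta=\D f$, and we have a structure with scheme $V$.

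\emph{Step 4: the structure is standard.} In coordinates (\ref{adapted}) the forms $\psi_v-\D t_v$ vanish on the fibres of $f$. So at any one point $\psi=\D(t+\phi(f))$ for some linear $\phi$, and by (\ref{coframe}) $B_a=-d_a\phi$ at that point. Therefore $B$ annihilates the elements of order zero of $\ker\jmath$. By (\ref{jacobi}) and Lemma \ref{orderzero} it annihilates all of $\ker\jmath$. By (A), $B_a=d_a\phi$ for one smooth $\phi$. The remaining conclusions follow from Proposition \ref{separable}.

For $d=1$, take $P_a=\partial/\partial t\wedge Y_a$ on $\RR\times\RR^3$, where $Y_1,Y_\lambda,Y_\mu$ is a frame on $\RR^3$ whose first two fields span a contact distribution. The hypotheses hold. But $\mathcal L_1+\mathcal L_\lambda$ is not integrable, whereas it is integrable for the standard tensors.
\end{proof}

\section{Examples}
\subsection{All extensions of the separable systems in the plane}
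For $n=2$ the potential is arbitrary. By (\ref{RF}), the structures with the recursion schemes of \cite{Deg} are obtained from the ones constructed there by the substitution
\[
R\longmapsto R+b(\Kt,\Ht,c)\,X_{\Kt}\wedge X_{\Ht},
\]
with an arbitrary function $b$. The complete invariant is $\kappa=\Delta b$. In the notation of \cite{Deg}, with subscripts now denoting partial derivatives of $b$, it is given by the following table.
\[
\begin{array}{ll}
\text{parabolic and elliptic--hyperbolic web:}& \kappa=b_{\Kt c_1}-b_{\Ht\Ht}\\[3pt]
\text{polar web:}& \kappa=b_{\Kt c_1}-b_{\Ht\Ht}-b_{\Ht c_4}\\[3pt]
\text{Cartesian web:}& \kappa=b_{\Kt c_1}-b_{\Ht c_3}
\end{array}
\]
For instance, the local equivalence classes of extensions of the H\'enon--Heiles system with the parabolic scheme correspond one to one to the germs $\kappa$ of functions of five variables. The choice $b=\Ht^2$ gives $\kappa=-2$. The resulting structure has the same Casimir polynomial and the same vector fields as the one in \cite{Deg}, but it has no Darboux--Nijenhuis coordinates anywhere. A complete common Casimir function alone therefore does not provide such coordinates.

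\subsection{A St\"ackel matrix without power form}
Let $n=3$ and let the $i$-th row of $S$ be $(1,\lambda_i,e^{\lambda_i})$. Its entries satisfy no homogeneous algebraic relation. So it cannot be turned into a row of powers by rescaling, reparametrization or recombination of the Hamiltonians. Theorem \ref{exist} still applies, with
\[
f=\Ht_1+\Ht_2\lambda+\Ht_3e^\lambda+c_1\lambda^2+c_2\lambda e^\lambda+\mu\,(c_3+c_4\lambda+c_5e^\lambda).
\]

\subsection{Sharpness of the criteria}
Take the Benenti scheme $V=\langle1,\lambda,\lambda^2,\lambda^3\rangle$, and let $F$ be the cube of the coefficient of $\lambda^2$ in $f$. By (\ref{invF}), $\kappa=0$ and $\sigma(1,\lambda,\lambda^2)=-6$. So $\sigma$ cannot be omitted from Theorem \ref{inv} when $n=4$.

For the triangular scheme of degree two, the function
\[
B_1(\lambda,\mu)+B_\lambda(\mu,1)+B_\mu(1,\lambda)
\]
vanishes when $B_a=d_a\phi$, so it is an invariant of order zero. It equals 3 for the constant forms $B_a(v,w)=\det(a,v,w)$. This structure has constant coefficients and a complete Casimir polynomial, but it is not standard. So the algebraic hypothesis of Theorem \ref{darboux} cannot be replaced by the existence of the Casimir polynomial.

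\section{Final remarks}
For a St\"ackel system the results above give the following procedure.
\begin{enumerate}
\item Let $V$ be the span of the columns of the St\"ackel matrix, and choose a complement of $V$ in $V+\lambda V+\mu V$. The matrix needs no preliminary transformation.
\item Solve the linear system (\ref{sep}) and form the tensors (\ref{ext}). Locally and up to equivalence, this is the only structure with scheme $V$ that has Darboux--Nijenhuis coordinates.
\item Obtain all the other structures with scheme $V$ from (\ref{RF}), with $d_1d_\lambda d_\mu F=0$.
\item Compare any two of them by means of (\ref{kappa}) and (\ref{sigma}).
\end{enumerate}
The classification is local. It does not cover singular points, or common Casimir functions that fail to form a complete scheme. For schemes that are neither of St\"ackel type nor triangular, Theorem \ref{normal} still gives finitely many invariants, one for each generator of $\mathfrak q$. No closed formula for these generators is obtained here.

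\end{document}
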